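\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{ytableau}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{mainTheorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{subsection}
\ytableausetup{smalltableaux,centertableaux}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Rect}{Rect}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\newcommand\tP{\mathsf P}
\newcommand\tQ{\mathsf Q}
\newcommand\tT{\mathsf T}
\newcommand\tN{\mathsf N}
\newcommand\tS{\mathsf S}
\newcommand\tW{\mathsf W}
\newcommand\PP{\mathcal{PP}}
\newcommand\Fl{\mathcal Fl}
\newcommand\htau{\widehat\tau}

\title[Robinson-Schensted for Partial Permutations]{A Short Proof of the Robinson-Schensted Correspondence for Partial Permutations}
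\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Singh's bijection $\tau\leftrightarrow(\Lambda,\tQ,\tP)$,
in which a generic conormal vector to a matrix Schubert variety assigns to a partial permutation
an admissible signed Young diagram and two standard tableaux.
We show that the admissibility of $\Lambda$ is the local rule of the Robinson-Schensted-Knuth correspondence at one corner of a matrix.
The bijection, and the algorithms computing it and its inverse,
then follow together from linear algebra and textbook properties of row insertion.
\end{abstract}

\maketitle

\section{Introduction}

The Robinson-Schensted correspondence matches permutations with pairs of standard Young tableaux of equal shape.
Steinberg \cite{Ste88} showed that the two tableaux record the Jordan types of a generic nilpotent map
along two flags in a given relative position.
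Analogues are now known in several other settings, see for instance \cite{Tra09,Ros12,FN19,Ngu26}.
This note concerns the analogue for partial permutations found by Singh \cite{Sin20}.

Let $V_q$ and $V_p$ be complex vector spaces of dimensions $q,p\geq1$, and set
\begin{align*}
K=GL(V_q)\times GL(V_p),&& C=\Fl(V_q)\times\Fl(V_p)\times\Hom(V_q,V_p),
\end{align*}
where $\Fl$ denotes the variety of complete flags.
The $K$-orbits $C(\tau)\subset C$ are indexed by the set $\PP(p,q)$ of $p\times q$ \emph{partial permutations},
the $0/1$ matrices with at most one $1$ in each row and column.
The conormal bundle $Z(\tau)$ of $C(\tau)$ consists of the $(E_\bullet,F_\bullet,x,y)$
with $(E_\bullet,F_\bullet,x)\in C(\tau)$ and $y\in\Hom(V_p,V_q)$ such that
\begin{align*}
yxE_j\subset E_{j-1},&& xyF_i\subset F_{i-1},&&\text{for all }i,j.
\end{align*}

A point of $Z(\tau)$ has three discrete invariants.
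The $K$-orbit of $(x,y)$ is described by a signed Young diagram $\Lambda$ of signature $(q,p)$, see \S\ref{sub:syd}.
The Jordan types of $yx$ on the spaces $E_j$ form a standard tableau $\tQ$, whose shape $\Lambda^+$ is the Jordan type of $yx$.
In the same way, $xy$ and $F_\bullet$ give a standard tableau $\tP$ of shape $\Lambda^-$.
The diagram $\Lambda$ is \emph{admissible} if its shape is the row-by-row sum $\Lambda^++\Lambda^-$.
Write $ASYD(q,p)$ for the set of admissible diagrams,
and $SYT(\alpha)$ for the set of standard tableaux of shape $\alpha$.
The main theorem of \cite{Sin20} is the following.

\begin{mainTheorem}[Singh]
\label{main:bijection}
The triple $(\Lambda,\tQ,\tP)$ is constant on a dense open subset of $Z(\tau)$.
Sending $\tau$ to this generic value is a bijection
\begin{equation*}
\PP(p,q)\longrightarrow\bigsqcup_{\Lambda\in ASYD(q,p)}SYT(\Lambda^+)\times SYT(\Lambda^-).
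\end{equation*}
\end{mainTheorem}

Two further theorems compute this map and its inverse.
Border $\tau$ with a row $0$ on top and a column $q+1$ on the right, in the unique way that produces a matrix $\htau$
with row sums $(q,1,\dots,1)$ and column sums $(1,\dots,1,p)$.
Let $\htau\leftrightarrow(\widehat\tQ,\widehat\tP)$ under the Robinson-Schensted-Knuth (RSK) correspondence,
in the variant of \S\ref{sub:facts}.

\begin{mainTheorem}[Singh]
\label{main:forward}
Let $\tau\mapsto(\Lambda,\tQ,\tP)$, and let $\lambda$ be the shape of $\widehat\tQ$.
Then $\tQ$ consists of the first $q$ steps of $\widehat\tQ$, and $\tP=\Rect\widehat\tP$.
The diagram $\Lambda$ has shape $\sh\tQ+\sh\tP$, and its $i^{th}$ row begins with $+$ exactly when $(\sh\tP)_i<\lambda_i$.
\end{mainTheorem}

\begin{mainTheorem}[Singh]
\label{main:inverse}
Let $\tau\mapsto(\Lambda,\tQ,\tP)$, and let $\lambda=\lambda(\Lambda)$ be the partition defined in \S\ref{sub:four}.
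Then $\tau$ is the south-west $p\times q$ block of the matrix whose RSK tableaux are $(\tQ;\lambda)$ and $\ev(\ev\tP;\lambda)$.
\end{mainTheorem}

Here $\Rect$ is rectification and $\ev$ is evacuation, see \S\ref{sub:tableaux}.
These statements follow \cite[\S6]{Sin20}; the versions in the introduction of that paper contain misprints.

Singh proves Theorem~\ref{main:bijection} by finding the strata of top dimension in the Steinberg variety $\bigcup Z(\tau)$.
This uses the components and dimensions of Springer fibres,
the dimensions of the nilpotent orbits of a symmetric pair,
and the closure order on these orbits.
Theorems~\ref{main:forward} and~\ref{main:inverse} require a second argument,
based on the geometric forms of RSK \cite{Ste88,Ros12} and of rectification and evacuation \cite{vL00}.

We use none of these results, and obtain the three theorems from one computation.
A fibre of $Z(\tau)$ is a space of matrices with prescribed zeros,
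and its generic Jordan types are the RSK shapes of submatrices of $\htau$.
In particular, four partitions attached to $\Lambda$ are the shapes of $\htau$ with or without its top row and its last column.
These four shapes satisfy the local rule of RSK.
The key point, Proposition~\ref{admissible}, is that \emph{the local rule is equivalent to admissibility}.
What remains of Theorem~\ref{main:bijection} is the bijectivity of RSK.
Apart from the orbit classifications needed to state the theorem,
we quote only three classical facts about row insertion, listed in \S\ref{sub:facts}.

The matrix $\htau$ and the partition $\lambda(\Lambda)$ come from \cite{Sin20},
and Lemma~\ref{conormal} is a coordinate form of the comparison of two Steinberg varieties made there.
Lemma~\ref{generic} is due to Saks \cite{Sak80} and Gansner \cite{Gan81},
and we apply it as Britz and Fomin \cite[\S6]{BF01} do in their proof of Steinberg's theorem.
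Lemma~\ref{local} is Fomin's local rule \cite{Fom95}, see also \cite[\S4.1]{Kra06};
the same rule governs generic Jordan types in the work of Garver, Patrias and Thomas \cite{GPT18}.
We include proofs of all three lemmas.
For $p=q$, Fresse and Nishiyama \cite{FN19} had earlier computed $\Lambda^+$ and $\Lambda^-$,
and constructed a bijection that records a third partition in place of $\Lambda$.
The contribution of this note is Proposition~\ref{admissible} and the resulting proof.

\section{Row Insertion and Jordan Types}

In this section, we attach a partition to a matrix of non-negative integers,
and describe it both by row insertion and as a generic Jordan type.

\subsection{Tableaux}
\label{sub:tableaux}
For a partition $\lambda$, let $\lambda_i$ be the length of row $i$ and $\lambda'_k$ the length of column $k$.
The \emph{Jordan type} $J(z)$ of a nilpotent map $z$ is the partition listing the sizes of its Jordan blocks.
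A \emph{column strip} is a skew diagram with no two boxes in the same row.

A \emph{tableau} of content $(a_1,\dots,a_n)$ is a sequence $\tT=(\tT(1);\dots;\tT(n))$ of partitions,
built from the empty one by adding column strips of sizes $a_1,\dots,a_n$.
In other words, it is the transpose of a semistandard tableau.
Its shape is $\sh\tT=\tT(n)$, and it is \emph{standard} if all $a_i=1$.
We write $(\tT;\lambda)$ for the sequence $\tT$ followed by $\lambda$.

Let $\Rect\tT$ be the jeu de taquin rectification of $\tT/\tT(1)$, a tableau of content $(a_2,\dots,a_n)$.
\emph{Evacuation} is defined, starting from the empty sequence, by the recursion
\begin{equation}
\label{evac}
\ev\tT=(\ev\Rect\tT;\sh\tT).
\end{equation}

\subsection{The Shape of a Matrix}
Let $M$ be a matrix of non-negative integers, drawn with $M_{ij}$ \emph{dots} in the cell $(i,j)$.
For two dots, write $a<b$ if $a$ lies strictly above and strictly to the left of $b$.

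Read the columns from left to right, each from the bottom up,
and write down for each dot the number of its row, counted from the bottom.
Each column contributes a weakly increasing word,
and the strictly decreasing subwords of the whole word are the chains of dots.
Row-insert this word, recording the column from which each letter came.
We define $\sh M$ to be the \emph{transpose} of the resulting shape, and we set
\begin{align*}
\tW(M)(j)&=\sh(\text{first $j$ columns of }M),\\
\tN(M)(i)&=\sh(\text{top $i$ rows of }M),\\
\tS(M)(i)&=\sh(\text{bottom $i$ rows of }M).
\end{align*}

\subsection{Three Classical Facts}
\label{sub:facts}
We use the following theorems of Knuth, Greene and Sch\"utzenberger.
\begin{enumerate}
\item[(K)]
The sequences $\tW(M)$ and $\tS(M)$ are the transposes of the recording and insertion tableaux.
The map $M\mapsto(\tW(M),\tS(M))$ is a bijection
from the matrices with column sums $\underline a$ and row sums $\underline b$ (listed from the bottom)
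to the pairs of tableaux of equal shape with contents $\underline a$ and $\underline b$.
See \cite{Knu70} or \cite[\S4.1]{Ful97}.
\item[(G)]
The sum of the first $k$ parts of $\sh M$ is the largest number $c_k$ of dots in a union of $k$ chains.
See \cite{Gre74}, \cite[\S3.1]{Ful97} or \cite[Thm.~8]{Kra06}.
\item[(S)]
Deleting the bottom row of $M$ replaces $\tS(M)$ by $\Rect\tS(M)$.
See \cite[\S\S2.1, 3.2]{Ful97}.
\end{enumerate}
By (S), \eqref{evac} and induction on the number of rows, $\ev\tS(M)=\tN(M)$.
By (G), a half-turn of $M$ exchanges $\tS(M)$ and $\tN(M)$. Hence
\begin{align}
\label{northSouth}
\ev\tS(M)=\tN(M),&&\ev\tN(M)=\tS(M),
\end{align}
and $\ev$ is a shape-preserving involution.
The variant of RSK in Theorems~\ref{main:forward} and~\ref{main:inverse} is the bijection $M\leftrightarrow(\tW(M),\tN(M))$.

Let $M_{\rm w}$, $M_{\rm s}$ and $M_{\rm sw}$ be obtained from $M$ by deleting the last column, the top row, and both, respectively.

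\begin{lemma}[The local rule]
\label{local}
Let $\lambda$, $\alpha$, $\beta$, $\nu$ be the shapes of $M$, $M_{\rm w}$, $M_{\rm s}$, $M_{\rm sw}$.
For all $k\geq1$,
\begin{equation}
\label{rule}
\nu'_k+\lambda'_{k+1}=\min(\alpha'_k,\beta'_k)+\max(\alpha'_{k+1},\beta'_{k+1}).
\end{equation}
\end{lemma}
\begin{proof}
Call the letter of the top row of $M$ \emph{large}, and the other letters \emph{small}.
Before the last column is inserted, row $k$ of the insertion tableau holds $\nu'_k$ small and $\alpha'_k-\nu'_k$ large letters.
Afterwards it holds $\beta'_k$ small and $\lambda'_k-\beta'_k$ large letters.

A weakly increasing sequence bumps a weakly increasing sequence,
so during this insertion each row receives all its small letters before any large one.
Large letters bump nothing.
Each of the $\beta'_k-\nu'_k$ times that row $k$ gains a small letter, it loses a large letter if it still has one.
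Thus $d_k=\min(\alpha'_k,\beta'_k)-\nu'_k$ large letters pass from row $k$ to row $k+1$.
Counting the large letters in row $k+1$ gives
\begin{equation*}
\lambda'_{k+1}-\beta'_{k+1}=(\alpha'_{k+1}-\nu'_{k+1})-d_{k+1}+d_k,
\end{equation*}
which is \eqref{rule}.
\end{proof}

Let $U(M)$ be the vector space with the dots of $M$ as a basis,
and let $\mathfrak n(M)$ be the space of endomorphisms $z$ of $U(M)$ with $z_{ab}=0$ unless $a<b$.

\begin{lemma}[Saks, Gansner]
\label{generic}
For all $z$ in a dense open subset of $\mathfrak n(M)$, and every submatrix $M'$ of $M$,
the principal submatrix of $z$ on the dots of $M'$ has Jordan type $\sh M'$.
\end{lemma}
\begin{proof}
The restriction $\mathfrak n(M)\to\mathfrak n(M')$ is linear and onto, so it suffices to treat $M'=M$.
Let $n$ be the number of dots, $\mu=J(z)$, and $1\leq k\leq n$.
By the Smith normal form, the minors of $tI-z$ of size $n-k$ have greatest common divisor $t^{n-\mu_1-\dots-\mu_k}$.
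So $n-\mu_1-\dots-\mu_k$ is the lowest power of $t$ occurring in any of them.

A term of such a minor is a product of $n-k$ entries in distinct rows and columns.
Suppose $n-m$ of these are diagonal.
The others give $m-k$ arcs $a<b$ on the remaining $m$ dots, with at most one arc entering and one leaving each dot.
There are no cycles, so the arcs split these $m$ dots into $k$ non-empty chains.
Conversely, any $k$ disjoint non-empty chains give a term in some minor.
The largest possible $m$ is therefore $c_k$.

The term is $\pm t^{n-m}\prod z_{ab}$, and within one minor it is determined by its arcs.
Hence there is no cancellation when the $z_{ab}$ are indeterminates.
For generic $z$ we get $\mu_1+\dots+\mu_k=c_k$, and (G) finishes the proof.
\end{proof}

\begin{remark*}
The columns and the rows of $M$ define two partial flags in $U(M)$, in relative position $M$,
and $\mathfrak n(M)$ is the space of maps lowering both.
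By Lemma~\ref{generic}, the generic Jordan types along these flags are $\tW(M)$ and $\tN(M)$.
Our variant of RSK is thus the one used in \cite{Ros12,Sin20}.
\end{remark*}

\section{Signed Young Diagrams}

In this section, we identify admissibility with the local rule, and then parametrize the admissible diagrams.

\subsection{Nilpotent Pairs}
\label{sub:syd}
A \emph{signed Young diagram} of signature $(q,p)$ is a Young diagram filled with $q$ signs $+$ and $p$ signs $-$, alternating along rows.
The order of rows of equal length is ignored.
These diagrams classify the $K$-orbits of pairs $x:V_q\to V_p$, $y:V_p\to V_q$ with $xy$ nilpotent,
see \cite[\S4]{KP79} or \cite{Kem82}.
The pair $(x,y)$ has diagram $\Lambda$ if the $+$ boxes index a basis of $V_q$, and the $-$ boxes a basis of $V_p$,
such that $x$ and $y$ move each box one step to the left and kill the first column.

\subsection{Four Partitions}
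\label{sub:four}
Each row of $\Lambda$ contributes one part, possibly zero, to each of the following partitions:
\begin{itemize}
\item to $\Lambda^+$, its number of $+$ boxes, and to $\Lambda^-$, its number of $-$ boxes;
\item to $\nu(\Lambda)$, its number of $+$ boxes outside the first column;
\item to $\lambda(\Lambda)$, one more than its number of $-$ boxes outside the first column.
\end{itemize}
We then pad $\lambda(\Lambda)$ with parts equal to $1$ until it has size $p+q$.

Let $(x,y)$ have diagram $\Lambda$.
The maps $yx$ and $xy$ move boxes two steps to the left, and $\im x$ is spanned by the left neighbours of the $+$ boxes.
Hence
\begin{align}
\label{types}
J(yx)=\Lambda^+,&& J(xy)=\Lambda^-,&& J(xy|\im x)=\nu(\Lambda).
\end{align}
A row with $s$ minus signs outside the first column contributes $\max(s+1-k,0)$ to the rank of $y(xy)^{k-1}$.
Hence, for $k\geq1$,
\begin{equation}
\label{ranks}
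\operatorname{rank}y(xy)^{k-1}=\sum_i\max(\lambda(\Lambda)_i-k,0).
\end{equation}

\begin{proposition}
\label{admissible}
Let $\Lambda$ be a signed Young diagram, and put $\alpha=\Lambda^+$, $\beta=\Lambda^-$, $\nu=\nu(\Lambda)$, $\lambda=\lambda(\Lambda)$.
The following are equivalent.
\begin{enumerate}
\item The diagram $\Lambda$ is admissible.
\item Any two rows of the same odd length begin with the same sign.
\item The local rule \eqref{rule} holds for all $k\geq1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $t_\ell$ be the number of rows of length at least $\ell$.
Among the rows of length $2k-1$, count those beginning with $+$ and those beginning with $-$,
and let $m_k$ be the smaller of the two numbers.
Condition (2) says that all $m_k$ vanish.

A row contains a given sign at least $k$ times if and only if it has length at least $2k$,
or has length $2k-1$ and begins with that sign. Therefore
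\begin{align}
\label{maxmin}
\max(\alpha'_k,\beta'_k)=t_{2k-1}-m_k,&&\min(\alpha'_k,\beta'_k)=t_{2k}+m_k.
\end{align}
The columns of $\alpha+\beta$ are those of $\alpha$ together with those of $\beta$,
so their lengths are $t_1-m_1\geq t_2+m_1\geq t_3-m_2\geq\cdots$.
The columns of $\Lambda$ have lengths $t_1,t_2,t_3,\dots$.
This proves $(1)\Leftrightarrow(2)$.

The sum $\nu'_k+\lambda'_{k+1}$ counts each row once for every sign that it contains at least $k$ times outside the first column.
It therefore equals $t_{2k}+t_{2k+1}$.
By \eqref{maxmin}, the right side of \eqref{rule} is $t_{2k}+t_{2k+1}+m_k-m_{k+1}$.
So (3) says that $m_1=m_2=\cdots$.
As $m_k=0$ for large $k$, this proves $(2)\Leftrightarrow(3)$.
\end{proof}

\begin{lemma}
\label{dictionary}
The map $\Lambda\mapsto(\Lambda^+,\Lambda^-,\lambda(\Lambda))$ is a bijection from $ASYD(q,p)$
to the set of triples $(\alpha,\beta,\lambda)$ of partitions of $q$, $p$, $p+q$
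such that $\lambda/\alpha$ and $\lambda/\beta$ are column strips.
The inverse gives the diagram of shape $\alpha+\beta$ whose $i^{th}$ row begins with $+$ exactly when $\beta_i<\lambda_i$.
\end{lemma}
\begin{proof}
A single row contributes the following triple $(a,b,c)$ of parts to $\Lambda^+$, $\Lambda^-$ and $\lambda(\Lambda)$.
\begin{equation*}
\begin{array}{c|cc}
\text{length}&\text{begins with }+&\text{begins with }-\\\hline
2k+1&(k+1,\,k,\,k+1)&(k,\,k+1,\,k+1)\\
2k&(k,\,k,\,k+1)&(k,\,k,\,k)
\end{array}
\end{equation*}
Every triple of non-negative integers with $a+b>0$ and $c-a,\,c-b\in\{0,1\}$ arises from exactly one non-empty row,
and that row begins with $+$ exactly when $b<c$.

Let $\Lambda$ be admissible, and among rows of equal length put those beginning with $+$ first.
By Proposition~\ref{admissible}(2), all three coordinates then decrease weakly from row to row.
So row $i$ has the triple $(\Lambda^+_i,\Lambda^-_i,\lambda(\Lambda)_i)$, and the remaining parts of $\lambda(\Lambda)$ equal $1$.
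Thus the map lands in the stated set and is injective.

Conversely, given $(\alpha,\beta,\lambda)$, stack the rows with triples $(\alpha_i,\beta_i,\lambda_i)$, for $\alpha_i+\beta_i>0$.
The resulting diagram has $\Lambda^+=\alpha$, $\Lambda^-=\beta$ and shape $\alpha+\beta$, so it is admissible.
The unused parts of $\lambda$ equal $1$, so $\lambda(\Lambda)=\lambda$.
\end{proof}

\section{Conormal Bundles of Matrix Schubert Varieties}
\setcounter{mainTheorem}{0}

In this section, we compute the generic triple $(\Lambda,\tQ,\tP)$ and prove Theorem~\ref{main:bijection}.

\subsection{Reduction to One Fibre}
\label{sub:fibre}
Fix bases $e_1,\dots,e_q$ of $V_q$ and $f_1,\dots,f_p$ of $V_p$, and let $E_\bullet$, $F_\bullet$ be the flags they span.
View $\tau$ as the map $x$ with $xe_j=\sum_i\tau_{ij}f_i$.
Then $C(\tau)$ is the $K$-orbit of $(E_\bullet,F_\bullet,x)$, see \cite{Ful92}.

Since $K$ is transitive on pairs of flags, the conormal space $L$ at this point consists of the $y$
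with $\tr(y(hx-xg))=0$ for all endomorphisms $g$ preserving $E_\bullet$ and $h$ preserving $F_\bullet$.
As stated in the introduction, this means
\begin{equation*}
L=\{y\in\Hom(V_p,V_q)\mid yxE_j\subset E_{j-1},\ xyF_i\subset F_{i-1}\text{ for all }i,j\}.
\end{equation*}
The $K$-translates of a dense open subset of $L$ form a dense constructible subset of $Z(\tau)$,
which therefore contains a dense open one.
As the triple $(\Lambda,\tQ,\tP)$ is $K$-invariant, it suffices to compute it for generic $y\in L$.

\subsection{The Bordered Matrix}
\label{sub:border}
The matrix $\htau$ is obtained from $\tau$ by putting a dot in row $0$ above each empty column,
a dot in column $q+1$ beside each empty row,
and $\operatorname{rank}\tau$ dots in the corner.
The map $\tau\mapsto\htau$ is a bijection from $\PP(p,q)$
to the non-negative integer matrices with row sums $(q,1,\dots,1)$ and column sums $(1,\dots,1,p)$;
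its inverse is $M\mapsto M_{\rm sw}$.

Let $u_j$ be the unique dot in column $j\leq q$, and $v_i$ the unique dot in row $i\geq1$.
Define an injection and a surjection,
\begin{align*}
\iota:V_q\to U(\htau),\quad e_j\mapsto u_j,&&\pi:U(\htau)\to V_p,\quad v_i\mapsto f_i,
\end{align*}
where $\pi$ kills the dots in row $0$.
Since $u_j=v_i$ exactly when $\tau_{ij}=1$, we have $\pi\iota=x$.
So for any $y\in\Hom(V_p,V_q)$, the map $z=\iota y\pi$ satisfies
\begin{align}
\label{intertwine}
z\iota=\iota\,yx,&&\pi z=xy\,\pi,&& z^k=\iota\,y(xy)^{k-1}\pi.
\end{align}

\begin{lemma}
\label{conormal}
The map $y\mapsto\iota y\pi$ is a linear isomorphism $L\to\mathfrak n(\htau)$.
\end{lemma}
\begin{proof}
A map $z$ lies in $\mathfrak n(\htau)$ if and only if it sends each dot
into the span of the earlier columns, and also into the span of the earlier rows.
Such a $z$ kills row $0$ and has image in $\iota V_q$, so $z=\iota y\pi$ for a unique $y$.

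Now let $z=\iota y\pi$, with $y$ arbitrary.
The column condition is automatic for the dots in column $q+1$,
and for $u_j$ it reads $yxe_j\in E_{j-1}$, by \eqref{intertwine}.
The row condition is automatic for the dots in row $0$,
and for $v_i$ it reads $xyf_i\in F_{i-1}$.
\end{proof}

\begin{proposition}
\label{triple}
Let $\lambda=\sh\htau$.
For generic $y\in L$, the diagram $\Lambda$ is admissible, $\lambda(\Lambda)=\lambda$, and
\begin{align}
\label{key}
\tW(\htau)=(\tQ;\lambda),&&\tS(\htau)=(\ev\tP;\lambda).
\end{align}
\end{proposition}
\begin{proof}
By Lemma~\ref{conormal}, we may assume that $z=\iota y\pi$ satisfies the conclusion of Lemma~\ref{generic}.
By \eqref{intertwine}, the maps $yx|E_j$, $xy|F_i$ and $xy|\im x$ are given by principal submatrices of $z$:
those on the dots in columns $1,\dots,j$, on the dots in rows $1,\dots,i$, and on the dots of $\tau$.
Hence
\begin{align*}
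\tQ=\tW(\htau_{\rm w}),&&\tP=\tN(\htau_{\rm s}),&& J(xy|\im x)=\sh\htau_{\rm sw}.
\end{align*}
By \eqref{northSouth}, $\ev\tP=\tS(\htau_{\rm s})$, and \eqref{key} follows.

Next, $z^k$ has the same rank as $y(xy)^{k-1}$, by \eqref{intertwine}.
Since $\dim U(\htau)=p+q$, equation \eqref{ranks} gives $\lambda(\Lambda)=J(z)=\lambda$.
Together with \eqref{types}, this shows that
$\lambda(\Lambda)$, $\Lambda^+$, $\Lambda^-$, $\nu(\Lambda)$ are the shapes of $\htau$, $\htau_{\rm w}$, $\htau_{\rm s}$, $\htau_{\rm sw}$.
They satisfy the local rule by Lemma~\ref{local}, so $\Lambda$ is admissible by Proposition~\ref{admissible}.
\end{proof}

\begin{mainTheorem}
The generic value of $(\Lambda,\tQ,\tP)$ on $Z(\tau)$ exists, and defines a bijection from $\PP(p,q)$
to the triples with $\Lambda\in ASYD(q,p)$, $\tQ\in SYT(\Lambda^+)$ and $\tP\in SYT(\Lambda^-)$.
\end{mainTheorem}
\begin{proof}
By \S\ref{sub:border} and (K), the map $\tau\mapsto(\tW(\htau),\tS(\htau))$ is a bijection
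onto the pairs of tableaux of equal shape with contents $(1,\dots,1,p)$ and $(1,\dots,1,q)$.
Such a pair is uniquely of the form $\bigl((\tQ;\lambda),(\ev\tP;\lambda)\bigr)$.
Here $\tQ$ and $\tP$ are standard tableaux of sizes $q$ and $p$, and $\lambda$ is a partition of $p+q$,
subject only to the condition that $\lambda/\sh\tQ$ and $\lambda/\sh\tP$ are column strips.
By Lemma~\ref{dictionary}, choosing such a $\lambda$ amounts to choosing an admissible $\Lambda$ with $\Lambda^+=\sh\tQ$ and $\Lambda^-=\sh\tP$.

This constructs a bijection $\tau\mapsto(\Lambda,\tQ,\tP)$ onto the stated set.
By Proposition~\ref{triple} and \S\ref{sub:fibre}, its value at $\tau$ is the triple attached to every point of a dense open subset of $Z(\tau)$.
\end{proof}

\begin{remark*}
In \cite{Sin20}, $\Lambda$ is defined by requiring that $(E_\bullet,F_\bullet,x,y)\mapsto(x,y)$
send $\overline{Z(\tau)}$ onto the closure of the orbit indexed by $\Lambda$.
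This projection is proper and $K$-equivariant, so that diagram is the generic one computed above.
\end{remark*}

\section{Explicit Form of the Bijection}

In this section, we read off the two algorithms from \eqref{key}.
By \eqref{northSouth}, the RSK tableaux of $\htau$ are
\begin{align*}
\widehat\tQ=\tW(\htau)=(\tQ;\lambda),&&\widehat\tP=\tN(\htau)=\ev(\ev\tP;\lambda),
\end{align*}
where $\lambda=\sh\htau=\lambda(\Lambda)$.

\begin{proof}[Proof of Theorem~\ref{main:forward}]
The first formula gives the claim about $\tQ$.
The second gives $\ev\widehat\tP=(\ev\tP;\lambda)$, while $\ev\widehat\tP=(\ev\Rect\widehat\tP;\lambda)$ by \eqref{evac}.
Hence $\tP=\Rect\widehat\tP$.
The description of $\Lambda$ is Lemma~\ref{dictionary}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:inverse}]
The two formulas say that the matrix in the statement is $\htau$, and $\htau_{\rm sw}=\tau$.
\end{proof}

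\subsection{An Example}
Take $p=q=3$ and
\begin{align*}
\tau=\begin{pmatrix}0&1&0\\0&0&0\\1&0&0\end{pmatrix},&&
\htau=\begin{pmatrix}0&0&1&2\\0&1&0&0\\0&0&0&1\\1&0&0&0\end{pmatrix}.
\end{align*}
The only relations between dots are $(0,3)<(2,4)$ and $(1,2)<(2,4)$.
Thus $\lambda=(2,1,1,1,1)$, $\Lambda^+=(1,1,1)$ and $\Lambda^-=(2,1)$, and we find
\begin{align*}
\Lambda=\ytableaushort{-+-,-+,+}\,,&&\tQ=\ytableaushort{1,2,3}\,,&&\tP=\ytableaushort{12,3}\,.
\end{align*}
Indeed, $y\in L$ kills $f_1$ and $f_3$, and $yf_2=se_2+te_3$.
For $s\neq0$, the rows of $\Lambda$, read from the right,
are the strings $f_2\mapsto se_2+te_3\mapsto sf_1$, then $e_1\mapsto f_3$, and finally $e_3$.

\end{document}
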